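\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,fullpage}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Definition}[Theorem]{Definition}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\EE}{\mathbb{E}}
\DeclareMathOperator{\cyc}{cyc}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\ex}{ex}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title{The second-order term in the genus\\ of the Erd\H{o}s--R\'enyi random graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dowden, Kang and Krivelevich found the genus of $G(n,m)$ up to a factor $1+o(1)$ for $\frac n2+\omega(n^{2/3})\le m\le n^{1+o(1)}$, and asked whether greater precision is possible. We determine the second-order term, with its exact constant, throughout this range. When $m\sim\lambda n$ with $\lambda>\frac12$, this term has order $n/\log n$.

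The result follows from a theorem on random graphs with given degrees $d_v$. If the degrees sum to $N$ and lie between $3$ and $N^{o(1)}$, then with high probability a minimum genus embedding has $(1+o(1))\sum_v\log((d_v-1)!)/\log N$ faces. In particular, a random cubic graph on $n$ vertices has genus $\frac n4-(\frac12+o(1))\frac{n}{\log_2n}$.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Background and motivation}

The genus $g(G)$ of a graph $G$ is the least $h$ such that $G$ can be drawn without crossings on the orientable surface with $h$ handles. This paper concerns the genus $g(n,m)$ of $G(n,m)$, the uniformly random graph with vertex set $[n]$ and $m$ edges.

The first results were for graphs with many edges, and are due to Archdeacon and Grable~\cite{AG} and R\"odl and Thomas~\cite{RT}. For instance, if $n^{1+1/(j+1)}\ll m\ll n^{1+1/j}$ for a fixed $j\in\mathbb N$, then $g(n,m)\sim\frac{jm}{2(j+2)}$ with high probability (whp). At the other extreme, the genus is whp zero for $m\le\frac n2-\omega(n^{2/3})$~\cite{LPW}.

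The range in between was treated by Dowden, Kang and Krivelevich~\cite[Theorems 1.1--1.3]{DKK}. They proved that whp
\begin{equation}\label{old}
g(n,m)\sim
\begin{cases}
m/2&\text{if } n\ll m=n^{1+o(1)},\\
\mu(\lambda)m&\text{if } m\sim\lambda n \text{ with } \lambda>\frac12,\\
8s^3/(3n^2)&\text{if } m=\frac n2+s \text{ with } n^{2/3}\ll s\ll n,
\end{cases}
\end{equation}
for an explicit function $\mu$, and in their concluding section they asked for more precise estimates. To our knowledge, \eqref{old} has remained the best result in this range. The analogous theorems for random bipartite graphs~\cite{DEK,JM} and random regular graphs~\cite{Bl} also give only the leading term.

Each estimate in \eqref{old} comes from showing that the number of faces makes a negligible contribution to Euler's formula. To go further, one has to find out how many faces an optimal embedding really has. Counting short cycles gives an upper bound, but it turns out not to be sharp in general. A lower bound requires an embedding with many faces, and a random embedding usually has very few~\cite{CHMMS}. Our aim is to supply matching bounds.

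\subsection{Main results}

Logarithms are natural unless a base is shown. For $c>1$, let $\xi=\xi(c)$ be the positive solution of $\xi=c(1-e^{-\xi})$, and put
\[
\gamma(c)=\frac\xi2\left(1+e^{-\xi}\right)-\left(1-e^{-\xi}\right),
\qquad
\psi(c)=\sum_{j\ge3}e^{-\xi}\frac{\xi^j}{j!}\log\big((j-1)!\big).
\]
The function in \eqref{old} is $\mu(\lambda)=\gamma(2\lambda)/(2\lambda)$, and all three cases of \eqref{old} say that $g(n,m)\sim\frac12\gamma(2m/n)n$. Our main theorem gives the next term.

\begin{Theorem}\label{main}
Let $m=\frac n2+s$, where $s\gg n^{2/3}$ and $m\le n^{1+o(1)}$, and let $c=2m/n$. Then whp
\[
g(n,m)=\frac{\gamma(c)\,n}{2}-(1+o(1))\frac{\psi(c)\,n}{2\log(s^3/n^2)}.
\]
If $c$ is bounded away from $1$, then whp a minimum genus embedding of $G(n,m)$ has $(1+o(1))\psi(c)n/\log n$ faces.
\end{Theorem}

Table~\ref{table} shows the new term in each of the three regions.

\begin{table}[ht]
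\centering
\caption{The first two terms of $g(n,m)$, each up to a factor $1+o(1)$ whp.}\label{table}
{\renewcommand{\arraystretch}{2.2}
\begin{tabular}{|l|c|c|}
\hline
Range & $g(n,m)$, from \cite{DKK} & $\frac12\gamma(c)n-g(n,m)$, from Theorem~\ref{main}\\
\hline
$n\ll m=n^{1+o(1)}$ & $\dfrac m2$ & $\dfrac{m\log(m/n)}{\log n}$\\
\hline
$m\sim\lambda n$, $\lambda>\frac12$ & $\mu(\lambda)m$ & $\dfrac{\psi(2\lambda)\,n}{2\log n}$\\
\hline
$n^{2/3}\ll s\ll n$ & $\dfrac{8s^3}{3n^2}$ & $\dfrac{16s^3}{3n^2\log_2(s^3/n^2)}$\\
\hline
\end{tabular}}
\end{table}

Near the two ends of the range, the formula simplifies.

\begin{Corollary}\label{ends}
Let $m=\frac n2+s$. Then whp
\[
g(n,m)=
\begin{cases}
\dfrac m2\left(1-(2+o(1))\dfrac{\log(m/n)}{\log n}\right)&\text{if } n\log n\le m=n^{1+o(1)},\\[3ex]
\dfrac{8s^3}{3n^2}\left(1-\dfrac{2+o(1)}{\log_2(s^3/n^2)}\right)&\text{if } n^{2/3}\ll s\ll n/\log n.
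\end{cases}
\]
\end{Corollary}

We deduce Theorem~\ref{main} from a result on the configuration model, whose definition is recalled in Section~\ref{prelim}.

\begin{Theorem}\label{config}
Let $G$ be the configuration multigraph with degrees $(d_v)_{v\in V}$, where $N=\sum_vd_v\to\infty$, $\min_v d_v\ge3$ and $\max_vd_v=N^{o(1)}$. Put
\[
R=\prod_{v\in V}(d_v-1)!\qquad\text{and}\qquad\Phi=\frac{\log R}{\log N}.
\]
For every fixed $\epsilon>0$ and all large $N$, with probability at least $1-\exp(-N/\log^3N)$,
\[
\left|\,2g(G)-\left(\frac N2-|V|-\Phi\right)\right|\le\epsilon\Phi.
\]
\end{Theorem}

Here $R$ is the number of orientable embeddings of $G$. Informally, each face costs a factor of $N$ in probability, and the theorem says that one can have as many faces as $R$ embeddings can pay for.

For regular graphs we obtain the following. The leading term, for fixed $d$, is due to Blakeslee~\cite{Bl}.

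\begin{Corollary}\label{regular}
Let $3\le d=n^{o(1)}$ with $dn$ even. Then whp a uniformly random $d$-regular graph on $n$ vertices has genus
\[
\frac{(d-2)n}{4}-(1+o(1))\frac{n\log((d-1)!)}{2\log n}.
\]
\end{Corollary}

Thus the faces of an optimal embedding of a random cubic graph have average length about $3\log_2n$. The scarcity of short cycles forces only about $\log_2n$.

\subsection{Techniques and outline of the paper}

The upper bound on the number of faces is a union bound over rotation systems. Most of the work lies in the lower bound.

To produce about $k$ faces, we cut $Mk$ edges of the graph, where $M$ is an absolute constant, and arrange the loose ends in $M$ layers. Each suitable rotation system routes the $k$ inputs of layer $i$ to its $k$ outputs by a permutation $\sigma_i$. The cut edges join consecutive layers by permutations $\pi_i$. Every fixed point of $\pi_M\sigma_M\cdots\pi_1\sigma_1$ then gives a face. We show that if there are enough suitable rotation systems and the $\pi_i$ are random, then one of these products is close to the identity. A planted model lets us find cuts for which both conditions hold.

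Several general ideas are borrowed. Strengthening a weak second moment bound by concentration goes back to Frieze~\cite{Fr}. Comparing planted and uniform models through very unlikely events follows Achlioptas and Coja-Oghlan~\cite{AC}. Making a distribution `spread' by conditioning on a maximal over-represented set is a device from~\cite{ALWZ,KZ}. Characters of the symmetric group were applied to faces of random embeddings by Gamburd~\cite{Ga}, and the character bound we need is due to Larsen and Shalev~\cite{LS}.

Section~\ref{prelim} collects definitions and quoted results. Section~\ref{upper} bounds the number of faces from above, and Section~\ref{routing} proves the statement about permutations. We prove Theorem~\ref{config} in Section~\ref{lower} and Theorem~\ref{main} in Section~\ref{ER}. Section~\ref{discussion} lists some open problems.

\section{Preliminaries}\label{prelim}

\subsection{Notation and definitions}

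We write $|G|$, $e(G)$ and $\kappa(G)$ for the numbers of vertices, edges and components of a multigraph $G$, and $G_{n,p}$ for the binomial random graph. Set
\[
F(G)=e(G)-|G|-2g(G).
\]
By Euler's formula, a minimum genus embedding of $G$ has $F(G)+\kappa(G)+1$ faces. Permutations are composed from right to left, and $\cyc(\tau)$ is the number of cycles of $\tau$.

\begin{Definition}
Given positive degrees $(d_v)_{v\in V}$ with even sum $N$ and maximum $\Delta$, give each vertex $v$ a set of $d_v$ half-edges, called \emph{darts}. A \emph{pairing} $\alpha$ is a perfect matching of the darts, which we also regard as an involution. It defines a multigraph $G_\alpha$ on $V$. When $\alpha$ is uniformly random, $G_\alpha$ is the \emph{configuration multigraph}.

A \emph{rotation system} is a permutation $\rho$ of the darts that has one cycle for each vertex, consisting of the darts at that vertex.
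\end{Definition}

There are $(N-1)!!$ pairings and $R=\prod_v(d_v-1)!$ rotation systems. The cycles of $\alpha\rho$ are the faces of the embeddings of the components of $G_\alpha$ determined by $\rho$. Since the genus is additive over components, we have (see~\cite{MT})
\begin{equation}\label{Fdef}
F(G_\alpha)=\max_\rho\cyc(\alpha\rho)-2\kappa(G_\alpha).
\end{equation}
We abbreviate $F(G_\alpha)$ and $\kappa(G_\alpha)$ to $F$ and $\kappa$.

\begin{Definition}
The \emph{weight} of a dart $y$ at $v$ is $w(y)=\log((d_v-1)!)/d_v$. For a set $X$ of darts, $w(X)=\sum_{y\in X}w(y)$.

A \emph{walk} in a (possibly partial) pairing is a sequence of darts $(y_1,x_1,\dots,y_r,x_r)$ in which $y_j$ and $x_j$ are distinct darts at one vertex and $x_j$ is paired with $y_{j+1}$ for $j<r$. The $y_j$ are its \emph{entry darts}, and its weight is $\sum_jw(y_j)$. It \emph{follows} $\rho$ if $x_j=\rho(y_j)$ for all $j$.
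\end{Definition}

The weights of all the darts sum to $\log R$. Under the hypotheses of Theorem~\ref{config}, the inequality $r!\ge r^{r/2}$ gives, for a dart $y$ at $v$,
\begin{equation}\label{wbounds}
\tfrac13\log2\le\tfrac13\log(d_v-1)\le w(y)\le\log\Delta=o(\log N).
\end{equation}
In particular, $\Phi=\Omega(N/\log N)$ and $\Phi=o(N)$.

\subsection{Key facts}

The weights are chosen so that the next lemma holds.

\begin{Lemma}\label{spread}
At most $Re^{-w(X)}$ rotation systems take prescribed values on a given set $X$ of darts.
\end{Lemma}
\begin{proof}
Since $(r!)^{1/r}$ increases with $r$, we have
\begin{equation}\label{fact}
(r-j)!\le(r!)^{1-j/r}\qquad(0\le j\le r,\ r\ge1).
\end{equation}
Suppose $j$ values are prescribed at a vertex of degree $d$. At most $(d-1-j)!$ cyclic orders comply if $j<d$, and at most one if $j=d$. Both numbers are at most $((d-1)!)^{1-j/d}$. Now multiply over the vertices.
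\end{proof}

A \emph{switching} replaces two pairs of a pairing by two other pairs on the same four darts. We use the following standard consequences of Azuma's inequality (see, for example, \cite[Theorem 2.19]{Wo} and its proof).

\begin{Lemma}\label{azuma}
(i) Let $X$ be a function of a uniform pairing of $N$ darts that changes by at most $C$ under a switching. Then $\PP[|X-\EE X|\ge t]\le2\exp(-t^2/(C^2N))$.

(ii) Let $X$ be a function of $M$ independent uniform elements of $\Sym(k)$ that changes by at most $C$ when one of them is multiplied by a transposition. Then $\PP[|X-\EE X|\ge t]\le2\exp(-t^2/(2C^2Mk))$.
\end{Lemma}

Adding an edge raises the genus by $0$ or $1$, so a switching changes $F$ by at most $4$. Hence
\begin{equation}\label{conc}
\PP[|F-\EE F|\ge t]\le2\exp\left(-t^2/(16N)\right).
\end{equation}

\begin{Theorem}[McKay \cite{McK}]\label{mckay}
If $\Delta=o(N^{1/4})$, then the configuration multigraph is simple with probability $\exp(-\nu-\nu^2+o(1))$, where $\nu=\frac1{2N}\sum_vd_v(d_v-1)$. In particular, this probability is $\exp(-O(\Delta^2))$.
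\end{Theorem}

Conditioned on being simple, the configuration multigraph is uniform among the graphs with the given degrees.

\begin{Theorem}[Larsen and Shalev \cite{LS}]\label{LS}
As $j\to\infty$, we have $|\chi(\tau)|\le\chi(1)^{1/2+o(1)}$ uniformly over irreducible characters $\chi$ of $\Sym(j)$ and fixed-point-free $\tau\in\Sym(j)$. In particular, there is an absolute constant $C_0$ such that $|\chi(\tau)|\le C_0\chi(1)^{2/3}$ for every $j$ and all such $\chi$ and $\tau$.
\end{Theorem}

The \emph{$2$-core} of a graph is its largest subgraph of minimum degree at least two. The \emph{kernel} is obtained from the $2$-core by deleting the components that are cycles and suppressing the vertices of degree two. A graph and its kernel have the same genus. We need three facts about the giant component.

\begin{Theorem}\label{giant}
Let $c>1$ be fixed, or let $c=1+\beta$ with $\beta\to0$ and $\beta^3n\to\infty$. Let $\mathcal C$ be the largest component of $G_{n,c/n}$.
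\begin{itemize}
\item[(i)] (See \cite[Chapter 5]{JLR}.) Whp every other component has at most one cycle.
\item[(ii)] (\cite[Theorem 1]{DLP}, \cite[Theorem 2]{DKLP}.) Let $\Lambda$ be normal with mean $\xi(c)$, and with variance $1/n$ in the first case and $1/(\beta n)$ in the second. Take $n$ independent Poisson$(\Lambda)$ variables, keep those that are at least $3$, and condition on their sum being even. Any property that this multiset has whp, the multiset of degrees of the kernel of $\mathcal C$ also has whp.
\item[(iii)] (\cite{PW}; see also \cite[Theorem 1]{BR}.) In the second case, $(e(\mathcal C)-|\mathcal C|-\gamma(c)n)/\sqrt{\beta^3n}$ is bounded in probability.
\end{itemize}
\end{Theorem}

\section{An upper bound on the number of faces}\label{upper}

In this section, $\alpha$ is a uniform pairing and all degrees are at least two. We begin with a tail bound for a single rotation system, using the classical encoding of non-crossing chords by brackets.

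\begin{Lemma}\label{tail}
For every rotation system $\rho$ and every integer $t\ge0$,
\[
\PP[\cyc(\alpha\rho)-\kappa\ge t]\le\frac{(2N)^t}{(t!)^2}.
\]
\end{Lemma}
\begin{proof}
Form the dual multigraph. Its vertices are the cycles of $\alpha\rho$, and each pair $\{x,y\}$ of $\alpha$ joins the cycle containing $x$ to the cycle containing $y$. Its components correspond to the orbits of $\langle\alpha,\rho\rangle$, so there are $\kappa$ of them. If $\cyc(\alpha\rho)-\kappa\ge t$, it therefore contains a forest with $t$ edges. Write $\alpha=\alpha_1\alpha_2$, where $\alpha_1$ is the product of the $t$ corresponding transpositions.

Multiplying by a transposition merges two cycles if its entries lie in different cycles, and splits a cycle otherwise. As we chose a forest, $\cyc(\alpha_2\rho)=\cyc(\alpha\rho)-t$. So if we multiply $\alpha_2\rho$ by the transpositions of $\alpha_1$ in any order, every step must split a cycle. Hence each pair of $\alpha_1$ lies within a cycle of $\alpha_2\rho$, and no two of these pairs cross.

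Given $\alpha_2$, we can thus recover $\alpha_1$ by labelling each of its $2t$ darts as an opening or a closing bracket. The probability in question is therefore at most
\[
4^t\binom N{2t}\frac{(N-2t-1)!!}{(N-1)!!}=\frac{4^t}{(2t-1)!!}\binom{N/2}{t}\le\frac{(2N)^t}{(t!)^2}.\qedhere
\]
\end{proof}

\begin{Corollary}\label{uppercor}
Under the hypotheses of Theorem~\ref{config}, $\EE F\le(1+o(1))\Phi$.
\end{Corollary}
\begin{proof}
Fix $\epsilon>0$ and let $t=\lceil(1+\epsilon)\Phi\rceil=N^{1-o(1)}$. By \eqref{Fdef} and Lemma~\ref{tail},
\[
\PP[F\ge t]\le R\left(2e^2N/t^2\right)^t=N^{\Phi-(1-o(1))t}=o(1/N).
\]
Since $F\le N$, the result follows.
\end{proof}

We shall also need two exponential moments.

\begin{Lemma}\label{moments}
We have $\EE\,16^\kappa=N^{O(1)}$, and $\EE\,4^{\cyc(\alpha\rho)}=e^{O(\sqrt N)}$ uniformly in $\rho$.
\end{Lemma}
\begin{proof}
Reveal the pairs one at a time, finishing each component before starting the next. All degrees are at least two, so a step finishes a component only if that component has exactly two unpaired darts and they are paired together. When $2j$ darts remain, this has probability at most $1/(2j-1)$. Thus
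\[
\EE\,16^\kappa\le\prod_{j=1}^{N/2}\left(1+\frac{15}{2j-1}\right)=N^{O(1)}.
\]
By Lemma~\ref{tail}, $\EE\,16^{\cyc(\alpha\rho)-\kappa}\le\sum_t(32N)^t/(t!)^2\le e^{2\sqrt{32N}}$. The second claim now follows from the Cauchy--Schwarz inequality.
\end{proof}

\section{Routing through random permutations}\label{routing}

This section is only about permutations. We first adapt Theorem~\ref{LS} to allow fixed points. Put $H(u)=\binom ku^2u!$.

\begin{Lemma}\label{char}
If $\tau\in\Sym(k)$ has exactly $u$ fixed points and $\chi$ is an irreducible character, then
\[
\frac{|\chi(\tau)|}{\chi(1)}\le C_0\left(\frac{H(u)}{\chi(1)^2}\right)^{1/6}.
\]
\end{Lemma}
\begin{proof}
Restrict $\chi$ to $\Sym(k-u)\times\Sym(u)$, where the second factor acts on the fixed points of $\tau$. Write the restriction as a sum $\sum_j\phi_j\otimes\phi_j'$ of irreducible characters, with repetitions. By Frobenius reciprocity, $\chi$ occurs in the character induced from each summand. Since $\phi_j'(1)^2\le u!$, this gives
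\[
\chi(1)\le\binom ku\phi_j(1)\phi'_j(1)\le H(u)^{1/2}\phi_j(1).
\]
By Theorem~\ref{LS},
\[
|\chi(\tau)|\le C_0\sum_j\phi_j(1)^{2/3}\phi_j'(1)\le C_0\left(\frac{H(u)^{1/2}}{\chi(1)}\right)^{1/3}\sum_j\phi_j(1)\phi_j'(1),
\]
and the last sum is $\chi(1)$.
\end{proof}

For $\pi,\sigma\in\Sym(k)^M$, write $\pi*\sigma=\pi_M\sigma_M\cdots\pi_1\sigma_1$. We identify $\sigma$ with the set of $Mk$ triples $(i,y,\sigma_i(y))$.

\begin{Lemma}\label{route}
Fix $M\ge6$ and $0<\epsilon\le\frac1{20}$, and let $\eta=\epsilon^2/(8M^2)$. There is $\delta>0$ such that the following holds for all large $k$. Suppose that a random element $\sigma$ of $\Sym(k)^M$ satisfies
\begin{equation}\label{hyp}
\PP[A\subseteq\sigma]\le k^{2\eta k-(1+2\epsilon)|A|/M}\qquad\text{for all }A\subseteq[M]\times[k]^2.
\end{equation}
Then, for all but a proportion $e^{-\delta k}$ of the tuples $\pi\in\Sym(k)^M$, there is a possible value of $\sigma$ for which $\pi*\sigma$ has at least $(1-\epsilon)k$ fixed points.
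\end{Lemma}
\begin{proof}
All estimates below are uniform in the law of $\sigma$. Put $\theta=k^{-(1+\epsilon)/M}$.

\smallskip
\emph{Step 1: removing the factor $k^{2\eta k}$.}
Let $A_0$ be an inclusion-maximal set with $\PP[A_0\subseteq\sigma]\ge\theta^{|A_0|}$; the empty set has this property. By \eqref{hyp}, $|A_0|\le2\eta Mk/\epsilon=\epsilon k/(4M)$. From now on, condition $\sigma$ on containing $A_0$. By maximality, $\PP[A\subseteq\sigma]\le\theta^{|A|}$ whenever $A$ is disjoint from $A_0$.

Let $r=\lceil\epsilon k/(4M)\rceil$. For each $i$, fix an $r$-set $X_i\subseteq[k]$ containing every $y$ that occurs in a triple $(i,y,\cdot)$ of $A_0$. Put $\tilde\sigma_i=\sigma_i\zeta_i$, where the $\zeta_i$ are independent uniform permutations of the sets $X_i$.

Given $\sigma$, any $j$ specified triples $(i,y,\cdot)$ with $y\in X_i$ all lie in $\tilde\sigma$ with probability $0$ or $(r-j)!/r!$. By \eqref{fact}, this is at most $(e/r)^j\le\theta^j$. A triple $(i,y,\cdot)$ with $y\notin X_i$ is outside $A_0$, and lies in $\tilde\sigma$ exactly when it lies in $\sigma$. Therefore
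\begin{equation}\label{exact}
\PP[A\subseteq\tilde\sigma]\le\theta^{|A|}\qquad\text{for every }A.
\end{equation}
The permutations $\pi*\tilde\sigma$ and $\pi*\sigma$ differ at no more than $Mr\le\epsilon k/2$ points. So it is enough to find a possible value of $\tilde\sigma$ that gives $(1-\epsilon/2)k$ fixed points.

\smallskip
\emph{Step 2: the second moment.}
Let $\pi$ be uniform, and put $X(\pi)=k!\,\PP_{\tilde\sigma}[\pi*\tilde\sigma=\mathrm{id}]$. Then $\EE X=1$. We claim that $\EE X^2\le e^{o(k)}$.

Take two independent copies $\tilde\sigma,\tilde\sigma'$, and condition on both. Let $\tau_i=\tilde\sigma_i^{-1}\tilde\sigma_i'$ and $P_i=\pi_i\tilde\sigma_i\cdots\pi_1\tilde\sigma_1$, and define $P_i'$ in the same way from $\tilde\sigma'$. The permutations $P_1,\dots,P_M$ are independent and uniform, and induction gives
\[
P_M^{-1}P_M'=(P_{M-1}^{-1}\tau_MP_{M-1})\cdots(P_1^{-1}\tau_2P_1)\,\tau_1.
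\]
The right-hand side is independent of $P_M$. By Schur's lemma, the expected value of an irreducible character $\chi$ on it is $\chi(1)\prod_i(\chi(\tau_i)/\chi(1))$. The indicator function of the identity is $\frac1{k!}\sum_\chi\chi(1)\chi$, and so
\begin{equation}\label{frob}
\EE X^2=(k!)^2\,\PP[P_M=P'_M=\mathrm{id}]=\EE_{\tilde\sigma,\tilde\sigma'}\sum_\chi\chi(1)^2\prod_{i=1}^M\frac{\chi(\tau_i)}{\chi(1)}.
\end{equation}

Let $u_i$ be the number of fixed points of $\tau_i$, and let $U=\sum_iu_i=|\tilde\sigma\cap\tilde\sigma'|$. Apply Lemma~\ref{char} to the six indices with the smallest $u_i$, and bound the other ratios by $1$ in absolute value. This cancels the factor $\chi(1)^2$. The six chosen $u_i$ have average at most $U/M$, and
\[
H(u)\le\frac{k^{2u}}{u!}\le k^{(1+\epsilon/2)u}\exp\left(k^{1-\epsilon/2}\right).
\]
There are $e^{O(\sqrt k)}$ irreducible characters, so \eqref{frob} yields $\EE X^2\le e^{o(k)}\EE z^U$, where $z=k^{(1+\epsilon/2)/M}$. Finally, $z\theta=o(1)$, so \eqref{exact} gives
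\[
\EE z^U\le\EE_{\tilde\sigma}\sum_{A\subseteq\tilde\sigma}z^{|A|}\,\PP[A\subseteq\tilde\sigma']\le(1+z\theta)^{Mk}=e^{o(k)}.
\]
This proves the claim.

\smallskip
\emph{Step 3: concentration.}
Let $Y(\pi)$ be the largest number of fixed points of $\pi*\tilde\sigma$ over the possible values of $\tilde\sigma$. By Step 2,
\[
\PP[Y=k]=\PP[X>0]\ge1/\EE X^2\ge e^{-o(k)}.
\]
Multiplying one $\pi_i$ by a transposition changes $Y$ by at most $2$. Lemma~\ref{azuma}(ii) therefore shows first that $\EE Y=k-o(k)$, and then that $\PP[Y<(1-\epsilon/2)k]\le e^{-\delta k}$ for some $\delta=\delta(\epsilon,M)>0$.
\end{proof}

\section{Embeddings with many faces: proof of Theorem~\ref{config}}\label{lower}

Throughout this section, we assume the hypotheses of Theorem~\ref{config} and take $N$ to be large. Fix $0<\epsilon\le\frac1{20}$, and set
\[
M=400,\qquad k=\lfloor(1-6\epsilon)\Phi\rfloor,\qquad W=\frac{(1+2\epsilon)\log N}{M}.
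\]
Let $\eta$ and $\delta$ be as in Lemma~\ref{route}. Implicit constants may depend on $\epsilon$. Note that $k=\Omega(N/\log N)$ and $k=o(N)$. Call a walk \emph{light} if its weight is at most $2W$.

We first describe the layered structure to which Lemma~\ref{route} will be applied.

\begin{Definition}
A \emph{frame} $Z$ consists of pairwise disjoint $k$-sets of darts $S_1,T_1,\dots,S_M,T_M$, together with a pairing of all the other darts. A pairing $\alpha$ \emph{completes} $Z$ if it extends this partial pairing and maps $T_i$ onto $S_{i+1}$ for each $i$, where $S_{M+1}=S_1$.

Given a rotation system $\rho$ and $y\in\bigcup_iS_i$, the \emph{strand} from $y$ is the maximal walk in $Z$ that starts at $y$ and follows $\rho$.
\end{Definition}

The completions of $Z$ correspond to the $(k!)^M$ tuples of bijections $\pi_i\colon T_i\to S_{i+1}$. For fixed $\rho$, the map that takes an entry dart to the next one is injective and has no values in $\bigcup_iS_i$. Hence the strands are finite, and no entry dart is repeated, either within a strand or between strands.

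\begin{Definition}
A strand is \emph{good} if its weight lies in $[W,2W]$ and no other light walk in $Z$ has the same first and last darts. We say that $\rho$ \emph{fits} $Z$ if, for each $i$, every strand from $S_i$ ends in $T_i$, and at most $\eta k$ strands in total are not good. The frame $Z$ is \emph{rich} if at least $RN^{-\eta k}$ rotation systems fit it.
\end{Definition}

\begin{Lemma}\label{rich}
If $Z$ is rich, then all but a proportion $e^{-\delta k}$ of its completions $\alpha$ satisfy $\max_\rho\cyc(\alpha\rho)\ge(1-\epsilon)k$.
\end{Lemma}
\begin{proof}
Choose $\rho$ uniformly among the rotation systems that fit $Z$. Its strands define bijections $\sigma_i\colon S_i\to T_i$. Identifying each $S_i$ and $T_i$ with $[k]$, we obtain a random $\sigma\in\Sym(k)^M$.

We check \eqref{hyp}, for which we may assume that $|A|\le Mk$. If $A\subseteq\sigma$, then some $A'\subseteq A$ with $|A'|\ge|A|-\eta k$ consists of triples whose strands are good. These strands are determined by $Z$ and $A'$, and they prescribe $\rho$ on a set of darts of weight at least $W|A'|$. Summing over $A'$ and using Lemma~\ref{spread}, we obtain
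\[
\PP[A\subseteq\sigma]\le2^{Mk}N^{\eta k}e^{-W(|A|-\eta k)}\le k^{2\eta k-(1+2\epsilon)|A|/M}.
\]
The last inequality uses $k\le N=k^{1+o(1)}$ and $e^W\le N^{1/100}$.

For a completion $\alpha$ with bijections $\pi$, the permutation $\pi*\sigma$ is the first-return map of $\alpha\rho$ to $S_1$. Its fixed points therefore lie on distinct cycles of $\alpha\rho$, and Lemma~\ref{route} gives the result.
\end{proof}

Next we record some properties of the uniform model that fail only with very small probability. Given $\alpha$, call a dart \emph{ambiguous} if two different light walks start at it and have the same last dart.

\begin{Lemma}\label{typical}
Let $\alpha$ and $\rho$ be independent and uniform. With probability $1-O(\exp(-N^{3/4}))$:
\begin{itemize}
\item[(a)] $F\le\EE F+N^{0.9}$ and $\kappa\le N^{0.9}$;
\item[(b)] at most $N^{0.9}$ darts are ambiguous;
\item[(c)] every frame that $\alpha$ completes and $\rho$ fits is rich.
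\end{itemize}
\end{Lemma}
\begin{proof}
Part (a) follows from \eqref{conc}, Lemma~\ref{moments} and Markov's inequality.

For (b), we first count light walks from a dart $y$ in an arbitrary pairing. Generate a walk with $r$ entry darts by choosing each $x_j$ uniformly among the darts other than $y_j$ at its vertex. By \eqref{wbounds}, each light walk of this length appears with probability at least $e^{-6W}$, and light walks have $r\le9W$. So the number of light walks from $y$ is at most $9We^{6W}\le B$, where $B=N^{1/50}$. By reversal, at most $B$ light walks end at any given dart.

Now explore the light walks from $y$ in order of length, revealing the partner of the last dart of each. At most $B$ pairs are revealed, and each leads to a vertex met earlier with probability $O(B\Delta/N)$. If this never happens, then the revealed edges form a tree and $y$ is not ambiguous. Thus the expected number of ambiguous darts is $O(B^2\Delta)=o(N^{0.9})$. A switching can affect whether $y$ is ambiguous only if a light walk from $y$ ends at one of the four darts involved. It therefore changes the number of ambiguous darts by at most $4B$, and Lemma~\ref{azuma}(i) shows that (b) fails with probability $\exp(-\Omega(N^{0.76}))$.

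For (c), fix $\alpha$. A frame that $\alpha$ completes is determined by $S_1,\dots,S_M$. If it is not rich, then $\rho$ fits it with probability less than $N^{-\eta k}$. So (c) fails with probability at most
\[
\binom Nk^MN^{-\eta k}=\exp\big(O(k\log\log N)-\eta k\log N\big)=e^{-\Omega(N)}.\qedhere
\]
\end{proof}

It remains to produce a frame with a fitting rotation system and a nearly uniform completion, without moving too far from the uniform model. In the next lemma, $\PP$ is the uniform measure on pairs $(\alpha,\rho)$.

\begin{Lemma}\label{plant}
There is a random triple $(\alpha,\rho,Z)$, with law $\QQ$, in which $\alpha$ completes the frame $Z$ and the following hold.
\begin{itemize}
\item[(i)] Given $Z$, each completion has probability at most $k/(k!)^M$.
\item[(ii)] $\QQ[(\alpha,\rho)\in\mathcal E]\le e^{O(\sqrt N)}\,\PP[\mathcal E]^{1/2}$ for every set $\mathcal E$ of pairs.
\item[(iii)] Whp $\rho$ fits $Z$.
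\end{itemize}
\end{Lemma}
\begin{proof}
The construction has four stages. Put $p=1-\epsilon$.

\smallskip
\emph{Stage 1.} Choose $\rho$ uniformly. Let $I$ contain each dart independently with probability $p$, and put $I'=\rho(I)$ and $J=\{y\in I\cap I':\rho(y)\notin I\}$. Given $\rho$, condition $I$ on the event
\begin{equation}\label{event}
|I\cap I'|\text{ is even},\qquad|J|\ge\epsilon N/2,\qquad w(I)\ge(1-2\epsilon)\log R.
\end{equation}

This event has probability $\Omega(1)$, uniformly in $\rho$. To see this, note that $\rho^{-1}(y)$, $y$ and $\rho(y)$ are always distinct. So $|J|$ has mean $p^2\epsilon N$ and variance $O(N)$, while $w(I)$ has mean $p\log R$ and variance at most $\log\Delta\log R$. Hence the last two conditions hold whp. For the first, fix a dart $y$. If $\rho^{-1}(y)\in I$ and $\rho(y)\notin I$, then changing whether $y\in I$ changes $|I\cap I'|$ by one. So the first condition has probability at least $p\epsilon^2$.

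Write $a=|I\cap I'|$, $b=|I\setminus I'|=|I'\setminus I|$ and $a'=N-a-2b$. Both $a$ and $a'$ are even. Since $\rho(J)\subseteq I'\setminus I$, we have $a,b\ge\epsilon N/2$.

\smallskip
\emph{Stage 2.} Pair the $a$ darts of $I\cap I'$ uniformly at random, and independently do the same for the $a'$ darts outside $I\cup I'$. A \emph{block} is a maximal walk in this partial pairing that starts in $I\setminus I'$ and follows $\rho$. As with strands, blocks are finite and have no repeated entry darts. Their entry darts lie in $I$, and they end in $I'\setminus I$. Thus there are $b$ blocks, and their first and last darts are exactly the unpaired darts.

\smallskip
\emph{Stage 3.} List the blocks in a uniformly random order. Cut the list at predetermined places into $Mk$ groups, each of $\lfloor b/(Mk)\rfloor$ or $\lceil b/(Mk)\rceil$ blocks; note that $b/(Mk)\to\infty$. Within each group, pair the last dart of every block but the final one with the first dart of the next block. Each group is now a single walk. Let $S_i$ and $T_i$ be the sets of first and last darts of the groups numbered $(i-1)k+1,\dots,ik$. This defines a frame $Z$. The strands of $\rho$ are the groups, and they give bijections $\sigma_i\colon S_i\to T_i$.

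\smallskip
\emph{Stage 4.} Choose $\alpha$ uniformly among the completions of $Z$ for which $\pi*\sigma$ is a $k$-cycle.

\smallskip
\emph{Proof of (i).} Exactly a proportion $1/k$ of the completions are allowed in Stage 4, whatever the outcome of the earlier stages.

\smallskip
\emph{Proof of (ii).} Stages 3 and 4 join all the blocks in a single cyclic order. By symmetry between the blocks, the $(b-1)!$ cyclic orders are equally likely. So each value of $(\rho,I,\alpha)$ has probability at most
\[
\frac{O(1)}{R}\cdot\frac{p^{a+b}\epsilon^{a'+b}}{(a-1)!!\,(a'-1)!!\,(b-1)!}.
\]
Gibbs' inequality, applied to the probability vectors $(a,b,b,a')/N$ and $(p^2,p\epsilon,p\epsilon,\epsilon^2)$, gives
\[
p^{a+b}\epsilon^{a'+b}\le(a/N)^{a/2}(b/N)^b(a'/N)^{a'/2}.
\]
Also $(j-1)!!=\Theta((j/e)^{j/2})$ for even $j\ge0$, and $(b-1)!\ge(b/e)^b/N$. Hence each value of $(\rho,I,\alpha)$ has probability $O(N)/(R\,(N-1)!!)$.

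By construction, $\alpha\rho(I)=\alpha(I')=I$. So $I$ is a union of cycles of $\alpha\rho$, and each pair $(\alpha,\rho)$ arises from at most $2^{\cyc(\alpha\rho)}$ sets $I$. Therefore
\[
\QQ[(\alpha,\rho)\in\mathcal E]\le O(N)\,\EE_\PP\big[2^{\cyc(\alpha\rho)}\mathbf 1_{\mathcal E}\big],
\]
and (ii) follows from the Cauchy--Schwarz inequality and Lemma~\ref{moments}.

\smallskip
\emph{Proof of (iii).} By (ii) and Lemma~\ref{typical}(b), whp only $o(k)$ strands start at an ambiguous dart. Every walk in $Z$ is a walk in $\alpha$, so it remains to show that whp all but $o(k)$ strands have weight in $[W,2W]$.

Fix $\rho$ and $I$, and let $y\in I$. Follow $\rho$ from $y$, revealing the pairs of Stage 2 only as they are needed. Stop when the walk ends in $I'\setminus I$ or when $y$ recurs as an entry dart. In the first case, $y$ is an entry dart of a block. Let $\ell(y)$ be the number of distinct entry darts visited, and let $t(y)$ be the number of pairs revealed. Each pair is crossed at most once in each direction, so $\ell(y)\le2t(y)+1$.

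The walk ends as soon as it has an entry dart in $J$. Each of the first $\sqrt N$ revealed pairs provides one with conditional probability at least $(|J|-2\sqrt N)/N\ge\epsilon/3$. Since $t(y)\le N$, it follows that $\EE\,t(y)=O(1)$, and so $\EE\,\ell(y)=O(1)$. Moreover, $y$ can recur only if some revealed pair leads to a vertex met earlier. This has probability at most
\[
\QQ[t(y)>\log N]+O(\Delta\log^2N/N)=o(1),
\]
uniformly in $y$.

Let $\omega_1,\dots,\omega_b$ be the weights of the blocks. We have just shown that the non-negative variable $w(I)-\sum_j\omega_j$ has expectation $o(\log R)$. Also
\[
\sum_j\omega_j^2\le2\log\Delta\sum_{y\in I}w(y)\ell(y),
\]
and the right-hand side has expectation $O(\log\Delta\log R)$. By \eqref{event} and Markov's inequality, whp
\[
(1-3\epsilon)\log R\le\sum_j\omega_j\le\log R\qquad\text{and}\qquad\sum_j\omega_j^2=o(\log N\log R).
\]

Condition on such an outcome of Stage 2. The weight of any given group is the sum of $(1+o(1))b/(Mk)$ of the $\omega_j$, sampled without replacement. Since $\frac{1-3\epsilon}{1-6\epsilon}>1+3\epsilon$ and $\frac1{1-6\epsilon}<\frac32$, its mean lies between $(1+3\epsilon)\frac{\log N}M$ and $\frac32\cdot\frac{\log N}M$. Its variance is $O(k^{-1}\sum_j\omega_j^2)=o(\log^2N)$. By Chebyshev's inequality, it lies in $[W,2W]$ with probability $1-o(1)$. Markov's inequality now shows that whp only $o(k)$ groups are exceptional.
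\end{proof}

We can now combine the three lemmas.

\begin{proof}[Proof of Theorem~\ref{config}]
Sample $(\alpha,\rho,Z)$ from $\QQ$; the symbol $\EE F$ still denotes the mean in the uniform model. By Lemma~\ref{plant}(ii), properties (a)--(c) of Lemma~\ref{typical} hold whp. By (c) and Lemma~\ref{plant}(iii), $Z$ is whp rich. By Lemma~\ref{rich} and Lemma~\ref{plant}(i), the probability that $Z$ is rich but $\max_{\rho'}\cyc(\alpha\rho')<(1-\epsilon)k$ is at most $ke^{-\delta k}=o(1)$.

Hence, by \eqref{Fdef} and (a), there is a pairing $\alpha$ with
\[
(1-\epsilon)k-2N^{0.9}\le F(G_\alpha)\le\EE F+N^{0.9}.
\]
Thus $\EE F\ge(1-7\epsilon-o(1))\Phi$. As $\epsilon$ can be arbitrarily small, this and Corollary~\ref{uppercor} give $\EE F\sim\Phi$. Finally, for any fixed $\epsilon>0$ and large $N$, \eqref{conc} gives
\[
\PP[|F-\Phi|>\epsilon\Phi]\le2\exp\left(-\epsilon^2\Phi^2/(64N)\right)\le\exp\left(-N/\log^3N\right).
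\]
Since $F=N/2-|V|-2g(G)$, this is the required statement.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{regular}]
Apply Theorem~\ref{config} with $N=dn$, so that $\log N\sim\log n$. By Theorem~\ref{mckay}, conditioning on simplicity multiplies the failure probability by at most $\exp(O(d^2))$, so it remains $o(1)$.
\end{proof}

\section{The kernel of $G(n,m)$: proof of Theorem~\ref{main}}\label{ER}

We shall apply Theorem~\ref{config} to the kernel $K$ of $G=G(n,m)$. In this section, $N$, $\Delta$ and $R$ refer to the degrees of $K$. Let $\tr(G)$ be the number of tree components of $G$, and put
\[
\ex(G)=e(K)-|K|=e(G)-|G|+\tr(G).
\]
Adding an edge to $G$ lowers $\tr(G)$ by $0$ or $1$ and can only enlarge the $2$-core. So it cannot decrease $\ex(G)$, $R$ or $\Delta$. Since $K$ has minimum degree at least three,
\begin{equation}\label{Nex}
2\ex(G)\le N\le6\ex(G).
\end{equation}

We also need some elementary properties of $\gamma$ and $\psi$. Both are positive and continuous on $(1,\infty)$, and $\gamma'(c)=\frac12(1-e^{-\xi})^2$. As $\beta=c-1\to0$, Taylor expansion gives
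\begin{equation}\label{small}
\xi\sim2\beta,\qquad\gamma(c)=\tfrac23\beta^3(1+O(\beta)),\qquad\psi(c)\sim\tfrac43\beta^3\log2.
\end{equation}
For $d\ge1$ we have
\begin{equation}\label{stirling}
d\log d-2d\le\log((d-1)!)\le d\log d.
\end{equation}
A Poisson$(\xi)$ variable $X$ satisfies $\xi\log\xi\le\EE[X\log X]\le\xi\log(\xi+1)$, by Jensen's inequality. Hence, as $c\to\infty$,
\begin{equation}\label{large}
\xi=c-o(1),\qquad\gamma(c)=c/2+O(1),\qquad\psi(c)\sim c\log c.
\end{equation}

\begin{Lemma}\label{kernel}
Under the hypotheses of Theorem~\ref{main}, let $L=\log(s^3/n^2)$. Then whp
\[
\ex(G)=\gamma(c)n+o\left(\frac{\psi(c)n}{L}\right),\qquad\log R\sim\psi(c)n,\qquad\log N\sim L,\qquad\Delta=N^{o(1)}.
\]
\end{Lemma}
\begin{proof}
First consider $G_{n,c/n}$ in either case of Theorem~\ref{giant}. By part (i) of that theorem, its kernel is whp the kernel of its largest component. In the model of part (ii), whp $\Lambda\sim\xi$, and the parity condition has probability at least $\frac12$. Given such a $\Lambda$, and before conditioning on parity, $\log R$ is a sum of independent variables with mean $(1+o(1))\psi(c)n=\Theta(\xi^3n)$ and variance $O(\xi^3n)$. Hence
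\begin{equation}\label{Rp}
\log R\sim\psi(c)n\quad\text{whp in }G_{n,c/n}.
\end{equation}
In the same model, some degree is at least $j$ with probability $O(n\Lambda^j)$. When $c=1+\beta\to1$, this shows that whp $\Delta\le4+\log(\beta^3n)$.

We now turn to $G(n,m)$. By passing to subsequences, we may assume that $c$ has a limit in $[1,\infty]$.

\smallskip
\emph{Case 1: $c\to1$.} Let $\beta=c-1=2s/n$, so that $\beta^3n=8s^3/n^2\to\infty$. Put $c_\pm=c\pm(\beta n)^{-1/2}$, and note that $c_\pm-1\sim\beta$. Since $(\beta n)^{-1/2}\gg n^{-1/2}$, there is a coupling in which whp
\[
G_{n,c_-/n}\subseteq G(n,m)\subseteq G_{n,c_+/n}.
\]
We have $\psi(c_\pm)\sim\psi(c)$. Also $\gamma(c_\pm)n=\gamma(c)n+O(\sqrt{\beta^3n})$, because $\gamma'=O(\beta^2)$ on $[c_-,c_+]$. Finally, $\sqrt{\beta^3n}=o(\psi(c)n/L)$ by \eqref{small}. All four assertions now follow by monotonicity from Theorem~\ref{giant}(iii), \eqref{Rp}, \eqref{Nex} and the bound on $\Delta$ above.

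\smallskip
\emph{Case 2: $c$ is bounded away from $1$.} Here $c=n^{o(1)}$, $L\sim\log n$, and $\gamma(c),\psi(c)=\Omega(1)$. For $r\le n^{1/4}$, the expected number of tree components of order $r$ in $G_{n,c/n}$ is
\[
\binom nrr^{r-2}\left(\frac cn\right)^{r-1}\left(1-\frac cn\right)^{r(n-r)+\binom{r-1}2}
=\left(1+O(n^{-1/3})\right)\frac nc\cdot\frac{r^{r-2}}{r!}\left(ce^{-c}\right)^r.
\]
The generating function of labelled trees gives
\[
\frac1c\sum_{r\ge1}\frac{r^{r-2}}{r!}\left(ce^{-c}\right)^r=e^{-\xi}-\frac c2e^{-2\xi}=\gamma(c)+1-\frac c2,
\]
and the $r$th term of this series is $O(r^{-5/2})$. At most $n^{3/4}$ components have more than $n^{1/4}$ vertices. Thus $\tr(G_{n,c/n})$ has mean $\gamma(c)n+n-m+O(n^{3/4})$.

One edge changes $\tr$ by at most one, so its variance is $O(m)$ by the Efron--Stein inequality. We can also couple $G_{n,c/n}$ and $G(n,m)$ so that whp they differ in at most $n^{2/3}$ edges. Hence whp $\ex(G)=\gamma(c)n+O(n^{3/4})$. This gives the first assertion and, with \eqref{Nex}, the third. A given vertex has degree at least $j$ with probability at most $c^j/j!$, so whp $\Delta=O(c+\log n)$, which gives the fourth.

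It remains to estimate $\log R$. If $c\to c_0<\infty$, we sandwich $G(n,m)$ as in Case 1, with fixed $c_-<c_0<c_+$ arbitrarily close to $c_0$, and use \eqref{Rp} and the continuity of $\psi$.

Suppose instead that $c\to\infty$. The $2$-core is obtained by repeatedly deleting vertices of degree at most one, so its degree sum $N'$ is at least $(c-2)n$. By \eqref{stirling} and convexity,
\[
\log R\ge N'\log(N'/n)-2N'\ge(1-o(1))\,cn\log c.
\]
In the other direction, $\EE\sum_v\deg_G(v)^2=O(c^2n)$, so whp this sum is at most $c^2n\log c$. By \eqref{stirling} and Jensen's inequality, whp
\[
\log R\le2m\log\left(\frac1{2m}\sum_v\deg_G(v)^2\right)\le(1+o(1))\,cn\log c.
\]
By \eqref{large}, the proof is complete.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Condition on the vertex set and the degrees of the $2$-core of $G$. These determine $\ex(G)$, $N$, $\Delta$ and $R$, and we may assume that the estimates of Lemma~\ref{kernel} hold.

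The number of $m$-edge graphs on $[n]$ with a given $2$-core depends only on the numbers of vertices and edges of that $2$-core. So the $2$-core is uniform among the graphs with the given degrees. Equivalently, it is a configuration multigraph conditioned on being simple. By Theorem~\ref{mckay}, the event on which we condition has probability $\exp(-O(\Delta^2))$.

Before this conditioning, suppressing the vertices of degree two yields a pairing of the $N$ darts at the other vertices. This pairing is uniform, since its law is invariant under all permutations of those darts. Hence, for each fixed $\epsilon>0$, the conclusion of Theorem~\ref{config} fails for $K$ with probability at most $\exp(O(\Delta^2)-N/\log^3N)=o(1)$. So whp
\[
F(K)\sim\frac{\log R}{\log N}\sim\frac{\psi(c)n}{L},
\]
and therefore
\[
2g(G)=2g(K)=\ex(G)-F(K)=\gamma(c)n-(1+o(1))\frac{\psi(c)n}L.
\]

A minimum genus embedding of $G$ has $F(G)+\kappa(G)+1=F(K)+\kappa(G)-\tr(G)+1$ faces. Here $\kappa(G)-\tr(G)$ is the number of components of the $2$-core, which is whp $O(\Delta^2+\log n)=n^{o(1)}$ by Lemma~\ref{moments} and Theorem~\ref{mckay}. If $c$ is bounded away from $1$, this is negligible compared with $F(K)$, and $L\sim\log n$. This proves the second statement.
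\end{proof}

\begin{proof}[Proof of Corollary~\ref{ends}]
Substituting \eqref{small} and \eqref{large} into Theorem~\ref{main} gives the last column of Table~\ref{table}. When $m\ge n\log n$, we have $\frac12\gamma(c)n=\frac m2+O(n)$. When $s\ll n/\log n$, we have $\frac12\gamma(c)n=\frac{8s^3}{3n^2}(1+O(s/n))$. In both cases, the error is of smaller order than the corresponding entry in that column.
\end{proof}

\section{Discussion}\label{discussion}

For the random graphs considered here, the number of faces in an optimal embedding is governed by the number of rotation systems. This agrees with the dense case where the two ranges meet. For $m$ slightly below $n^{1+1/j}$, the theorem of R\"odl and Thomas gives a genus of about $\frac m2(1-\frac2{j+2})$, while the first formula of Corollary~\ref{ends} reads $\frac m2(1-\frac{2+o(1)}j)$ as $j\to\infty$. Our proof needs the faces to be long. It therefore does not decide the behaviour at $m=\Theta(n^{1+1/j})$ for fixed $j\ge2$, which was also asked about in~\cite{DKK}.

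Three further questions arise. First, how large is the error in Theorem~\ref{config}? For bounded degrees, Lemma~\ref{tail} gives $F\le(1+O(\log\log N/\log N))\Phi$ whp, but we have not proved a lower bound of this accuracy.

Second, what happens on non-orientable surfaces? Allowing twisted edges multiplies the number of embeddings of a connected graph by $2^{e(G)-|G|+1}$. We expect, but have not proved, that the analogue of Theorem~\ref{config} holds with $R$ multiplied by this factor.

Third, our proof does not construct the embedding. It would be interesting to know whether a polynomial-time algorithm can embed a random cubic graph with $(1-o(1))n/\log_2n$ faces.

\begin{thebibliography}{99}
\bibitem{AC} D. Achlioptas and A. Coja-Oghlan, Algorithmic barriers from phase transitions, \emph{Proc. FOCS} (2008), 793--802.
\bibitem{ALWZ} R. Alweiss, S. Lovett, K. Wu and J. Zhang, Improved bounds for the sunflower lemma, \emph{Ann. of Math.} 194 (2021), 795--815.
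\bibitem{AG} D. Archdeacon and D. Grable, The genus of a random graph, \emph{Discrete Math.} 142 (1995), 21--37.
\bibitem{Bl} L. Blakeslee, On the genus of random regular graphs, arXiv:2210.15162.
\bibitem{BR} B. Bollob\'as and O. Riordan, Exploring hypergraphs with martingales, \emph{Random Structures Algorithms} 50 (2017), 325--352; arXiv:1403.6558.
\bibitem{CHMMS} J. Campion Loth, K. Halasz, T. Masa\v{r}\'ik, B. Mohar and R. \v{S}\'amal, Random embeddings of graphs: the expected number of faces in most graphs is logarithmic, \emph{Proc. SODA} (2024); arXiv:2211.01032.
\bibitem{DKLP} J. Ding, J. H. Kim, E. Lubetzky and Y. Peres, Anatomy of a young giant component in the random graph, \emph{Random Structures Algorithms} 39 (2011), 139--178.
\bibitem{DLP} J. Ding, E. Lubetzky and Y. Peres, Anatomy of the giant component: the strictly supercritical regime, \emph{European J. Combin.} 35 (2014), 155--168.
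\bibitem{DEK} T. A. Do, J. Erde and M. Kang, Planarity and genus of sparse random bipartite graphs, arXiv:2005.03920.
\bibitem{DKK} C. Dowden, M. Kang and M. Krivelevich, The genus of the Erd\H{o}s--R\'enyi random graph and the fragile genus property, \emph{Random Structures Algorithms} 56 (2020), 97--121.
\bibitem{Fr} A. Frieze, On the independence number of random graphs, \emph{Discrete Math.} 81 (1990), 171--175.
\bibitem{Ga} A. Gamburd, Poisson--Dirichlet distribution for random Belyi surfaces, \emph{Ann. Probab.} 34 (2006), 1827--1848.
\bibitem{JLR} S. Janson, T. {\L}uczak and A. Ruci\'nski, \emph{Random Graphs}, Wiley, 2000.
\bibitem{JM} Y. Jing and B. Mohar, The genus of a random bipartite graph, arXiv:1712.09989.
\bibitem{KZ} A. Kupavskii and D. Zakharov, Spread approximations for forbidden intersections problems, \emph{Adv. Math.} 445 (2024), 109653.
\bibitem{LS} M. Larsen and A. Shalev, Characters of symmetric groups: sharp bounds and applications, \emph{Invent. Math.} 174 (2008), 645--687.
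\bibitem{LPW} T. {\L}uczak, B. Pittel and J. Wierman, The structure of a random graph at the point of the phase transition, \emph{Trans. Amer. Math. Soc.} 341 (1994), 721--748.
\bibitem{McK} B. D. McKay, Asymptotics for symmetric 0-1 matrices with prescribed row sums, \emph{Ars Combin.} 19A (1985), 15--25.
\bibitem{MT} B. Mohar and C. Thomassen, \emph{Graphs on Surfaces}, Johns Hopkins University Press, 2001.
\bibitem{PW} B. Pittel and N. Wormald, Counting connected graphs inside-out, \emph{J. Combin. Theory Ser. B} 93 (2005), 127--172.
\bibitem{RT} V. R\"odl and R. Thomas, On the genus of a random graph, \emph{Random Structures Algorithms} 6 (1995), 1--12.
\bibitem{Wo} N. Wormald, Models of random regular graphs, in \emph{Surveys in Combinatorics 1999}, Cambridge University Press, 239--298.
\end{thebibliography}

\end{document}
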